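\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\ri}{\mathrm i}
\newcommand{\rd}{\mathrm d}
\newcommand{\Ind}{\widetilde{\rm Ind}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{\bf Exact remainders and ghost images in reverse time migration for locally rough surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the reverse time migration (RTM) method of Li, Wu and Yang for a locally rough surface, with sources and receivers at a large distance $\rho$. For a penetrable surface, the remainder in their resolution theorem was known to be $O(\rho^{-1/4})$. We show that its exact order is $\rho^{-2}\log\rho$, the logarithm being produced by the critical angles. For sound-soft and sound-hard surfaces the exact order is $\rho^{-2}$. The leading coefficients are explicit and are nontrivial for every Lipschitz surface and all admissible wave numbers. Furthermore, we compute the image when the radius of the auxiliary surface is large. The auxiliary surface refocuses the waves and creates ghost images. As a result, the assertion that the imaging functional always has a peak or a nadir on the surface fails for each of the three boundary conditions.
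\end{abstract}

\section{Introduction}

Reverse time migration is a basic tool of seismic imaging. We study its resolution for the two-dimensional inverse acoustic scattering problem in which the unknown is a local perturbation of the line $\Gamma_0:=\{x_2=0\}$.

Let $\Gamma:=\{x_2=f(x_1)\}$, where $f$ is Lipschitz and compactly supported, and let $\Omega_1$, $\Omega_2$ be the regions above and below $\Gamma$. In the sound-soft case $\alpha=D$ and the sound-hard case $\alpha=N$, the field solves the Helmholtz equation in $\Omega_1$ with wave number $\kappa=\kappa_1>0$, and satisfies the Dirichlet or Neumann condition on $\Gamma$. In the penetrable case $\alpha=P$, it solves $\Delta u+\kappa^2u=0$ in $\R^2$, where $\kappa=\kappa_j>0$ in $\Omega_j$ and $\sigma:=\kappa_1^2-\kappa_2^2\ne0$.

The method of Li, Wu and Yang \cite{LWY} uses a closed sampling rectangle $S$ containing the perturbation, a disc $B_R\supset S$ centred at the origin, and the auxiliary surface
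\[
\Gamma_R:=\partial\Omega_R,\qquad \Omega_R:=\{x_2>0\}\cup B_R .
\]
The region between $\Gamma$ and $\Gamma_R$ is $D_R:=\Omega_2\cap\Omega_R$. Let $G_\Gamma$, $G$, $G_0$ be the outgoing Green's functions for $\Gamma$, $\Gamma_R$, $\Gamma_0$, and let $\kappa$, $\kappa_R$, $\kappa_0$ be the corresponding wave numbers, which agree outside $B_R$. Write $x=r\hat x$ with $\hat x=(\cos\theta,\sin\theta)$, and let $\Sp_\pm$ be the two halves of the unit circle $\Sp$. Put $\Sigma:=\Sp_+$ for $\alpha=D,N$ and $\Sigma:=\Sp$ for $\alpha=P$. With the data $V:=G_\Gamma-G$ and radii $R_s,R_r>R$, the indicator function is
\begin{equation}\label{ind}
\Ind_\alpha(z):=\im\int_{R_r\Sigma}\int_{R_s\Sigma}\kappa(x_r)\kappa(x_s)\overline{G(z,x_r)G(z,x_s)}\,V(x_r,x_s)\,\rd s(x_s)\rd s(x_r).
\end{equation}

The direct problems are well posed \cite{BHY,DLLY,QZZ,YLZ}, and we use the following standard facts for all three surfaces. A compactly supported source generates a unique outgoing field. This field depends continuously on the source and is the limit of the fields at complex frequencies. It has the form $r^{-1/2}e^{\ri\kappa r}(u^\infty(\hat x)+o(1))$, uniformly on $\Sigma$; see \cite{LYZZ} for $\alpha=P$. The Green's functions are symmetric. By the mixed reciprocity relations of \cite{LWY}, $G^\infty(\hat x,\cdot)$ is a constant multiple of the total field of a plane wave, and differs from $G_0^\infty(\hat x,\cdot)$ by an outgoing field. Let $\mathcal H$ be $L^2(\Sigma)$ with $\langle g,h\rangle:=\int_\Sigma\kappa_0 g\bar h\,\rd s$, and put $g_z:=G^\infty(\cdot,z)$. Green's theorem gives
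\begin{equation}\label{flux}
\im G(y,z)=\langle g_y,g_z\rangle ,
\end{equation}
and likewise for $G_\Gamma$ and $G_0$.

Let $\psi_z$ be the outgoing field for which $\im G(\cdot,z)+\psi_z$ solves the source-free problem for $\Gamma$. The resolution theorems \cite[Theorems 2.4 and 3.4]{LWY} state that
\begin{equation}\label{res}
\Ind_\alpha(z)=I_\alpha(z)+\eta_\alpha(z),\qquad I_\alpha(z):=\|\psi_z^\infty\|^2 ,
\end{equation}
where, on $S$, $\eta_\alpha=O(R_s^{-1}+R_r^{-1})$ for $\alpha=D,N$ and $\eta_P=O(R_s^{-1/4}+R_r^{-1/4})$. This type of analysis goes back to Chen, Chen and Huang \cite{CCH} for bounded obstacles; see \cite{CH} for the half-space. A first-order remainder is stated in \cite{LY} for a variant with a planar reference interface, which is the best rate we know of for two-layered media. The difficulty in the penetrable case lies at the critical angles. There the far-field expansion of $G_0$ has an error of order $r^{-3/4}$, which Li, Yang, Zhang and Zhang \cite{LYZZ} proved to be sharp.

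In this paper we first determine the exact order of the remainder. We prove that
\[
\|\eta_P\|_{L^\infty(S)}\asymp\frac{\log R_s}{R_s^2}+\frac{\log R_r}{R_r^2},\qquad
\|\eta_\alpha\|_{L^\infty(S)}\asymp\frac1{R_s^2}+\frac1{R_r^2}\quad(\alpha=D,N)
\]
for large $R_s,R_r$. The lower bounds hold for every $\Gamma$, every $R$ and all wave numbers. The main step is to compute the $L^2$ norm of a two-layered field on a large circle by Plancherel's theorem in the angle, which bypasses the pointwise loss at the critical angles.

We then examine the main term. It is asserted in \cite{LWY} that the indicator peaks on $\Gamma$ for $\alpha=D,P$ and has a nadir there for $\alpha=N$. The argument rests on the numerical observation that the scattered part of $G$ is small in $S$ when $R$ is large. We prove that this part does not tend to zero, compute the image for large $R$, and obtain counterexamples in all three cases.

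Section 2 treats impenetrable surfaces and Section 3 penetrable ones. In these two sections the constants may depend on $\Gamma$, $S$, $R$ and the wave numbers. Section 4 deals with the limit $R\to\infty$, and Section 5 contains concluding remarks.

\section{The remainder for impenetrable surfaces}

We begin with a formula for $I_\alpha$ that is valid for all three boundary conditions, and then expand the indicator function for $\alpha=D,N$.

\subsection{The limiting indicator function}

The following lemma is a form of the classical unitarity of the scattering matrix.

\begin{lemma}\label{conj}
Let $\alpha\in\{D,N,P\}$ and let $G'$ be the Green's function for $\Gamma'\in\{\Gamma,\Gamma_R,\Gamma_0\}$. The functions $g'_y:=G'^\infty(\cdot,y)$ span a dense subspace of $\mathcal H$, and there is a unique antiunitary involution $C_{\Gamma'}$ of $\mathcal H$ fixing all of them. Suppose that $w$ is a source-free solution for $\Gamma'$ with
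\[
w=r^{-1/2}\big(e^{\ri\kappa r}p-e^{-\ri\kappa r}q+o(1)\big),\qquad
\partial_rw=\ri\kappa r^{-1/2}\big(e^{\ri\kappa r}p+e^{-\ri\kappa r}q+o(1)\big).
\]
Then $p=C_{\Gamma'}\bar q$. In particular,
\begin{equation}\label{I}
\psi_z^\infty=\frac1{2\ri}(C_\Gamma g_z-g_z),\qquad I_\alpha(z)=\frac14\|C_\Gamma g_z-g_z\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $h$ is orthogonal to all $g'_y$. By mixed reciprocity, $y\mapsto\langle G_0^\infty(\cdot,y),h\rangle$ is an outgoing source-free solution for $\Gamma_0$, so it vanishes. Each horizontal frequency corresponds to at most two directions $\hat x$, and their plane-wave solutions are linearly independent. A Fourier transform in $y_1$ therefore gives $h=0$.

By \eqref{flux}, the numbers $\langle g'_y,g'_z\rangle$ are real. Hence $\sum c_jg'_{y_j}\mapsto\sum\bar c_jg'_{y_j}$ is well defined and isometric, and it extends to $C_{\Gamma'}$. Green's formula for $w$, used first with $G'(\cdot,y)$ and then with its conjugate, gives
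\[
w(y)=2\ri\langle g'_y,\bar q\rangle=2\ri\langle p,g'_y\rangle .
\]
Since $\langle g'_y,\bar q\rangle=\langle C_{\Gamma'}\bar q,g'_y\rangle$, we get $p=C_{\Gamma'}\bar q$. For \eqref{I}, take $w=\im G(\cdot,z)+\psi_z$, for which $q=\bar g_z/2\ri$ and $p=g_z/2\ri+\psi_z^\infty$.
\end{proof}

\subsection{The exact order of the remainder}

Let $\alpha\in\{D,N\}$. Functions of $\theta\in(0,\pi)$ are extended oddly for $\alpha=D$ and evenly for $\alpha=N$. Put $L:=-\partial_\theta^2-\frac14$. The next lemma reflects the classical fact that the expansion of $t|H_n^{(1)}(t)|^2$ contains only even powers of $1/t$.

\begin{lemma}\label{even}
Let $u,v$ be outgoing solutions in $\{x_2>0,\ |x|>R\}$ satisfying the boundary condition on $\Gamma_0$. For $\rho\ge4R$,
\[
\Big|\int_{\rho\Sigma}\kappa u\bar v\,\rd s-\langle u^\infty,v^\infty\rangle-\frac{\langle u^\infty,Lv^\infty\rangle}{2\kappa^2\rho^2}\Big|\le \frac C{\rho^4}\|u\|_{L^2(2R\Sigma)}\|v\|_{L^2(2R\Sigma)} .
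\]
\end{lemma}

\begin{proof}
By polarization we may take $u=v$ of norm one. After reflection, Green's representation on $|x|=3R$ gives
$r^{1/2}e^{-\ri\kappa r}u=\sum_{j=0}^3a_jr^{-j}+O(r^{-4})$ with $a_0=u^\infty$. The Helmholtz equation implies
\[
a_j=\frac{\ri}{2\kappa j}\big(L-j(j-1)\big)a_{j-1}.
\]
Thus $\langle a_j,a_l\rangle$ is purely imaginary when $j+l$ is odd, and the odd powers cancel. The coefficient of $\rho^{-2}$ is $\|a_1\|^2+2\re\langle a_2,a_0\rangle=\langle La_0,a_0\rangle/2\kappa^2$.
\end{proof}

\begin{theorem}\label{thmDN}
For $\alpha\in\{D,N\}$ we have, uniformly on $S$,
\[
\eta_\alpha(z)=\big(R_s^{-2}+R_r^{-2}\big)A_\alpha(z)+O\big(R_s^{-4}+R_r^{-4}\big),\qquad
A_\alpha(z):=\frac{\im\langle\psi_z^\infty,Lg_z\rangle}{2\kappa^2}.
\]
The function $A_\alpha$ does not vanish identically on any open subset of $S$.
\end{theorem}

\begin{proof}
Outside $\overline{B_R}$, $V$ is an outgoing solution in each variable. Its far field in both variables, $V^{\infty\infty}$, is smooth and symmetric. Put $Fh:=\kappa\int_\Sigma V^{\infty\infty}(\cdot,\hat y)h(\hat y)\rd s(\hat y)$. Applying Lemma \ref{even} in each variable of \eqref{ind} gives
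\[
\Ind_\alpha(z)=\im\langle F\bar g_z,g_z\rangle+\frac{R_s^{-2}+R_r^{-2}}{2\kappa^2}\im\langle F\bar g_z,Lg_z\rangle+O(R_s^{-4}+R_r^{-4}).
\]
Here $Fh$ is the far field scattered by $\Gamma$ from the incident field $w_h(y):=\langle g_y,\bar h\rangle$. Hence $F\bar g_z=\psi_z^\infty$ by \eqref{flux}. Let $U:=C_\Gamma C_{\Gamma_R}$, which is unitary. By Lemma \ref{conj},
\begin{equation}\label{FU}
(U-1)g=2\ri F\overline{C_{\Gamma_R}g}\qquad\text{for all }g\in\mathcal H .
\end{equation}
Therefore $\im\langle\psi_z^\infty,g_z\rangle=\frac12\re\langle(1-U)g_z,g_z\rangle=I_\alpha(z)$, which proves the expansion.

Suppose that $A_\alpha$ vanishes on an open set, and hence in $\Omega_R$ by analyticity. The operator $B:=L(1-U)$ is bounded by \eqref{FU}. Put
\[
K(y,z):=\re\big(\langle Bg_y,g_z\rangle+\langle Bg_z,g_y\rangle\big).
\]
This function is symmetric, solves the Helmholtz equation in each variable, and satisfies $K(z,z)=8\kappa^2A_\alpha(z)=0$. By reflection it is analytic near $y=z=(2R,0)$. Its lowest-order Taylor term at this point is harmonic in each variable. In polar coordinates about $(2R,0)$ that term has the form
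\[
\sum_{n+m=M}c_{nm}r_y^nr_z^me_n(\theta_y)e_m(\theta_z),\qquad c_{nm}=c_{mn},
\]
where $e_n=\sin n\theta$ $(n\ge1)$ for $\alpha=D$ and $e_n=\cos n\theta$ $(n\ge0)$ for $\alpha=N$. The products $e_ne_{M-n}$ with $n\le M/2$ are linearly independent. So $K(z,z)=0$ forces all $c_{nm}$ to vanish, and $K\equiv0$.

The real span of the $g_z$ is dense in the fixed set of $C_{\Gamma_R}$. Consequently $\re\langle Bg,g\rangle=0$ whenever $C_{\Gamma_R}g=g$. Since $U-1$ is compact and $C_{\Gamma_R}UC_{\Gamma_R}=U^{-1}$, the operator $U$ has an orthonormal basis of eigenvectors fixed by $C_{\Gamma_R}$. If $\phi$ is one of them, with eigenvalue $\lambda\ne1$, then $\phi$ is smooth and $\re(1-\lambda)\langle L\phi,\phi\rangle=0$. Thus $\|\partial_\theta\phi\|=\frac12$. An orthonormal family that is bounded in $H^1$ is finite, so $F$ has finite rank.

On the other hand, if $Fh=0$, Rellich's lemma shows that $w_h$ satisfies the boundary condition on $\Gamma$ as well as on $\Gamma_R$. Then $w_h|_{D_R}$ belongs to a Dirichlet or Neumann eigenspace of the bounded Lipschitz domain $D_R$. The map $h\mapsto w_h|_{D_R}$ is injective by analyticity and Lemma \ref{conj}. Hence $F$ also has a finite-dimensional kernel, which is a contradiction.
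\end{proof}

\section{The remainder for penetrable interfaces}

In this section $\alpha=P$. We first find the leading error in the Helmholtz-Kirchhoff identity and then apply it to the indicator function.

\subsection{The Helmholtz-Kirchhoff identity}

Let $\kappa_{\min}<\kappa_{\max}$ be the two wave numbers, and put
\[
\beta_c:=\sqrt{\kappa_{\max}^2-\kappa_{\min}^2},\qquad c_*:=\frac{\kappa_{\min}}{4\pi\kappa_{\max}^2\beta_c}.
\]
The equation $\Delta q+\kappa_0^2q=0$ has the two solutions
\[
q_\pm^0(y):=e^{\mp\ri\kappa_{\min}y_1}\times
\begin{cases}e^{\ri\beta_c|y_2|}&\text{where }\kappa_0(y)=\kappa_{\max},\\
1-\ri\beta_c|y_2|&\text{where }\kappa_0(y)=\kappa_{\min}.\end{cases}
\]

\begin{lemma}\label{key}
Let $\mu$ be a complex measure on $\overline{B_R}$ of total variation at most one. Put $u:=\int G_0(\cdot,y)\rd\mu(y)$ and $\ell_\pm:=\int q_\pm^0\rd\mu$. Then, uniformly in $\mu$ as $r\to\infty$,
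\begin{equation}\label{mass}
\int_{|x|=r}\kappa_0|u|^2\rd s=\|u^\infty\|^2+c_*\frac{\log r}{r^2}\big(|\ell_+|^2+|\ell_-|^2\big)+O(r^{-2}).
\end{equation}
Moreover, if $u^\infty=0$ on $\Sp_+$, then $u=0$ for $x_2>R$.
\end{lemma}

\begin{proof}
We work in $x_2>0$. The lower half-plane is treated by reflection, which exchanges the wave numbers. Write $k=\kappa_1$, $k'=\kappa_2$, $\beta=(k^2-\xi^2)^{1/2}$ and $\beta'=(k'^2-\xi^2)^{1/2}$, with nonnegative real and imaginary parts. Let $\Phi_k(x,y):=\frac\ri4H_0^{(1)}(k|x-y|)$ and $y^*:=(y_1,-y_2)$. The Sommerfeld integral for $G_0$ (see \cite[Section 2]{LYZZ}) gives
\begin{align}
u(x)&=\int_{y_2>0}\big[\Phi_k(x,y)-\Phi_k(x,y^*)\big]\rd\mu(y)+\int_\R e^{\ri\xi x_1+\ri\beta x_2}m(\xi)\rd\xi,\label{rep}\\
m(\xi)&:=\frac{\ri}{2\pi(\beta+\beta')}\int e^{-\ri\xi y_1+\ri\beta_y|y_2|}\rd\mu(y),\label{m}
\end{align}
where $\beta_y=\beta$ for $y_2>0$ and $\beta_y=\beta'$ otherwise. We have $(\beta+\beta')^{-1}=(\beta-\beta')/(k^2-k'^2)$, and $\cos\beta t$, $\beta^{-1}\sin\beta t$ are entire in $\xi$. Hence
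\[
m=m_0+\beta m_1+\beta'm_2+\beta\beta'm_3,
\]
where the $m_j$ are entire and locally bounded uniformly in $\mu$.

We use the convention $\hat p(n)=\int e^{-\ri ns}p(s)\rd s$. The transform of $(s+\ri0)^{1/2}$ has modulus $\sqrt\pi\,n^{-3/2}$ for $n>0$ and vanishes for $n<0$. Let $p$ be compactly supported and locally of the form $p_0+p_1(\pm(s-s_0)+\ri0)^{1/2}$ with smooth $p_0,p_1$. If $\varphi$ is smooth and real and $\varphi'\neq0$ on the support of $p$, a change of variables gives
\begin{equation}\label{osc}
\int e^{\ri t\varphi(s)}p(s)\rd s=O(|t|^{-3/2}),
\end{equation}
uniformly when the data are bounded and $|\varphi'|$ is bounded below.

Let $\chi_c\in C_c^\infty(\R)$ equal one near $\pm k'$, with support in small neighbourhoods of these points that avoid $\pm k$. Write $u=u_0+u_c$, where $u_c$ is the last integral in \eqref{rep} with $\chi_cm$ in place of $m$. Put $\nu:=e^{-\ri\pi/4}(2\pi/k)^{1/2}$.

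\smallskip\noindent\emph{Step 1: the regular part.} We claim that, uniformly for $\theta\in(0,\pi)$,
\begin{equation}\label{reg}
r^{1/2}e^{-\ri kr}u_0=a_r(\theta)+O(r^{-2}),\qquad a_r:=a+\frac{\ri}{2kr}La,
\end{equation}
where $a\in C^\infty[0,\pi]$ and $a(0)=a(\pi)=0$.

The Hankel asymptotics give such an expansion, apart from the endpoint condition, for $\Phi_k(\cdot,y)$ and $\partial_{y_2}\Phi_k(\cdot,y)$. The error is $O((1+|y|)^4r^{-2})$ for $|y|\le r^{1/4}$. This covers the first term in \eqref{rep}, whose far field vanishes at $\theta=0,\pi$.

Next split $(1-\chi_c)m$ smoothly into a compactly supported piece and a piece supported in $|\xi|>2\kappa_{\max}$. For the second piece, the $j$th derivative of the amplitude multiplying $e^{\ri\xi(x_1-y_1)}$ is $O(|\xi|^{-1-j}e^{-cx_2})$. Integration by parts shows that its contribution decays faster than any power of $r$. The first piece is $p_0+\beta p_1$ with $p_0,p_1\in C_c^\infty$. Since
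\[
\int_\R e^{\ri\xi x_1+\ri\beta x_2}\frac{\hat p(\xi)}{\beta}\rd\xi=-4\pi\ri\int_\R\Phi_k(x,(t,0))p(t)\rd t,
\]
it contributes a double-layer and a single-layer potential on $\Gamma_0$ with Schwartz densities. The part $|t|>r^{1/4}$ of these potentials is negligible, so they have the expansion \eqref{reg}. Their combined far field is $\nu\beta(1-\chi_c)m$ at $\xi=k\cos\theta$, which vanishes at $\theta=0,\pi$. This proves the claim.

As $a$ vanishes at the endpoints, $\int_0^\pi\bar a\,La\,\rd\theta$ is real. Hence
\begin{equation}\label{regmass}
r\int_0^\pi|u_0|^2\rd\theta=\int_0^\pi|a|^2\rd\theta+O(r^{-2}).
\end{equation}

\smallskip\noindent\emph{Step 2: the case $k<k'$.} Here $\beta$ is imaginary and bounded away from zero on the support of $\chi_c$. By \eqref{osc}, $|u_c|\le Cr^{-3/2}e^{-cx_2}$. By \eqref{reg}, $|u_0|\le Cr^{-3/2}(1+x_2)$. Thus the integral of $|u_c|^2+2|u_0u_c|$ over the half circle is $O(r^{-3})$. Since $u^\infty=a$, this half-plane contributes $k\int_0^\pi|u^\infty|^2\rd\theta+O(r^{-2})$ to \eqref{mass}.

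\smallskip\noindent\emph{Step 3: the case $k>k'$, cross terms.} Let $b(\phi)$ be the value of $\nu\beta\chi_cm$ at $\xi=k\cos\phi$ for $\phi\in(0,\pi)$, and let $b=0$ elsewhere on $\R$. It is supported in some interval $[\delta,\pi-\delta]$. Choose a real $\chi\in C_c^\infty(-\pi,\pi)$ equal to one on $[\delta-\pi,\pi-\delta]$, and put
\[
K_r(s):=\nu^{-1}r^{1/2}e^{\ri kr(\cos s-1)}\chi(s),\qquad W:=K_r*b .
\]
Then $W=r^{1/2}e^{-\ri kr}u_c$ on $(0,\pi)$. For $\theta\notin(0,\pi)$ the phase in $K_r*b$ is not stationary, so $W(\theta)=O(r^{-1})$ by \eqref{osc}. As $W$ is supported in a fixed bounded interval,
\begin{equation}\label{out}
\int_0^\pi|W|^2\rd\theta=\int_\R|W|^2\rd\theta+O(r^{-2}).
\end{equation}
For $A\in C^\infty[0,\pi]$ and $\phi\in[\delta,\pi-\delta]$, stationary phase at $\theta=\phi$ and integration by parts at the endpoints give
\[
\int_0^\pi K_r(\theta-\phi)A(\theta)\rd\theta=A(\phi)+\frac{\ri}{2kr}LA(\phi)+r^{-1/2}\sum_{\pm}e^{\ri kr(\pm\cos\phi-1)}E_\pm(\phi,r)+O(r^{-2}),
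\]
where the $E_\pm$ are bounded in $C^\infty$. Take $A=\overline{a_r}$, so that the terms of order $r^{-1}$ cancel. After integration against $b$, the endpoint terms are $O(r^{-2})$ by \eqref{osc}. Hence
\begin{equation}\label{cross}
\int_0^\pi W\overline{a_r}\,\rd\theta=\int_0^\pi b\bar a\,\rd\theta+O(r^{-2}).
\end{equation}

\smallskip\noindent\emph{Step 4: the case $k>k'$, the logarithm.} Let $k\cos\theta_c=k'$. Use the coordinate $s=\phi-\theta_c$ near $\theta_c$ and $s=\pi-\theta_c-\phi$ near $\pi-\theta_c$. In both cases
$\beta'=(2k'\beta_c)^{1/2}(s+\ri0)^{1/2}(1+O(s))$, with a smooth last factor. By \eqref{m}, the coefficient of $\beta'$ in $m$ at $\xi=\pm k'$ is $-\ri\ell_\pm/(2\pi\beta_c^2)$. So the leading singularities of $b$ are $B_\pm(s+\ri0)^{1/2}$, where
\[
|B_\pm|^2=\frac{2\pi}k\,\beta_c^2\cdot2k'\beta_c\cdot\frac{|\ell_\pm|^2}{4\pi^2\beta_c^4}=\frac{k'|\ell_\pm|^2}{\pi k\beta_c}.
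\]
The two coordinates have opposite orientations. Therefore
\begin{equation}\label{bhat}
|\hat b(n)|^2=\pi|B_\pm|^2|n|^{-3}+O(|n|^{-4})\qquad\text{as }n\to\pm\infty .
\end{equation}

Fix a small $c>0$. For $|n|\le cr$, the integral $\hat K_r(n)$ has a single, nondegenerate stationary point $s_0$, with $\sin s_0=-n/kr$. The phase and $\chi$ are real, so the first correction in the stationary phase expansion \cite[Theorem 7.7.5]{H} is purely imaginary relative to the leading term. It follows that
\[
|\hat K_r(n)|^2=\frac1{\cos s_0}+O(r^{-2})=1+\frac{n^2}{2k^2r^2}+O\Big(\frac{n^4}{r^4}+\frac1{r^2}\Big).
\]
The remaining frequencies are controlled by $\|K_r\|_{L^2}^2=O(r)$ and \eqref{bhat}:
\[
\int_{|n|>cr}\big(1+|\hat K_r|^2\big)|\hat b|^2\rd n=O(r^{-2}).
\]
Since $\hat K_r\to1$ pointwise, these bounds also give $W\to b$ uniformly, so $u^\infty=a+b$. By Plancherel's theorem and \eqref{bhat},
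\begin{align*}
\int_\R|W|^2\rd\theta-\int_\R|b|^2\rd\theta&=\frac1{4\pi k^2r^2}\int_{|n|\le cr}n^2|\hat b|^2\rd n+O(r^{-2})\\
&=\frac{|B_+|^2+|B_-|^2}{4k^2}\,\frac{\log r}{r^2}+O(r^{-2}).
\end{align*}
Combine this with \eqref{reg}--\eqref{cross} and multiply by $k$. We see that the half-plane with the larger wave number contributes the logarithmic term in \eqref{mass}. Together with Step 2, this proves \eqref{mass}.

\smallskip\noindent\emph{Step 5: the last assertion.} For $x_2>R$, formula \eqref{rep} becomes $u=\int e^{\ri\xi x_1+\ri\beta x_2}\tilde m\,\rd\xi$, where
\[
\tilde m:=m+\frac1{2\pi}\int_{y_2>0}e^{-\ri\xi y_1}\frac{\sin\beta y_2}{\beta}\rd\mu(y).
\]
On $\Sp_+$ we have $u^\infty=\nu\beta\tilde m$ at $\xi=k\cos\theta$. The function $\tilde m$ extends holomorphically from $(-\kappa_{\min},\kappa_{\min})$ to the second and fourth quadrants, and its boundary values there give $\tilde m$ on all of $\R$. So $u^\infty=0$ on $\Sp_+$ implies $\tilde m\equiv0$.
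\end{proof}

To pass from $G_0$ to $G$, define
\[
q_\pm(y):=q_\pm^0(y)+\int_{B_R}(\kappa_R^2-\kappa_0^2)(x)\,G(y,x)q_\pm^0(x)\rd x .
\]
These functions solve $\Delta q+\kappa_R^2q=0$, and $q_\pm-q_\pm^0$ is outgoing.

\begin{lemma}\label{HK}
Uniformly for $y,z\in\overline{B_R}$,
\[
h_\rho(y,z):=\int_{|x|=\rho}\kappa\,G(x,y)\overline{G(x,z)}\rd s(x)=\im G(y,z)+c_*\frac{\log\rho}{\rho^2}\sum_\pm q_\pm(y)\overline{q_\pm(z)}+O(\rho^{-2}).
\]
\end{lemma}

\begin{proof}
We have $G(\cdot,y)=\int G_0(\cdot,x)\rd\mu_y(x)$ with $\mu_y:=\delta_y+(\kappa_R^2-\kappa_0^2)G(\cdot,y)\rd x$. These measures have uniformly bounded variation, and $\int q_\pm^0\rd\mu_y=q_\pm(y)$. Now polarize \eqref{mass} and use \eqref{flux}.
\end{proof}

\subsection{The exact order of the remainder}

For $h\in L^2(D_R)$, let $v[h]$ be the outgoing solution of $\Delta v+\kappa^2v=\sigma\chi_{D_R}h$. In particular $\psi_z=v[\im G(\cdot,z)]$. The bilinear form
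\[
T(g,h):=-\sigma\int_{D_R}g\,(h+v[h])\rd y
\]
is bounded on $L^2(D_R)$, and it is symmetric because $G_\Gamma$ is. Since $\kappa^2=\kappa_R^2-\sigma\chi_{D_R}$, we have
\begin{equation}\label{T}
v[h](x)=T(G(x,\cdot),h),\qquad V(x_r,x_s)=T(G(x_r,\cdot),G(x_s,\cdot)).
\end{equation}

The lower bound uses the corner of $D_R$ at $(R,0)$. That corners always scatter was discovered by Bl{\aa}sten, P\"aiv\"arinta and Sylvester \cite{BPS}. The proof below adapts the Taylor expansion approach of Elschner and Hu \cite{EH} to a corner lying on an interface.

\begin{lemma}\label{corner}
Let $q\in H^2_{\rm loc}(\R^2)$ solve $\Delta q+\kappa_R^2q=0$. If $v[q]=0$ for $x_2>R$, then $q=0$ in $\Omega_R$.
\end{lemma}

\begin{proof}
By unique continuation, the $C^1$ function $v[q]$ vanishes outside $D_R$. The field $Q:=q+v[q]$ solves $\Delta Q+\kappa^2Q=0$, and $\Gamma$ is flat near $(R,0)$. There the pair $(Q(x),Q(x^*))$ solves an elliptic boundary value problem with constant coefficients, so it is analytic up to the boundary \cite{MN}. Thus, in a small disc $B$ about $(R,0)$, there are analytic solutions $Q_j$ of $\Delta Q_j+\kappa_j^2Q_j=0$ with $Q=Q_j$ in $B\cap\Omega_j$.

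The function $q$ is analytic in the connected set $B\cap\Omega_R$ and equals $Q_1$ in $B\cap\Omega_1$. Hence $q=Q_1$ in $B\cap\Omega_R$, and $Z:=Q_2-Q_1$ equals $v[q]$ in $B\cap D_R$. So $Z$ and $\nabla Z$ vanish on the two arcs of $\partial D_R$ that meet at a right angle at $(R,0)$. Also $(\Delta+\kappa_1^2)(\Delta+\kappa_2^2)Z=0$.

Suppose that $Z\not\equiv0$. Its lowest-order Taylor term is a biharmonic polynomial that vanishes to second order on both coordinate lines through $(R,0)$. Its degree $M$ is therefore at least $4$. The conditions on the horizontal line show that its angular part is
\[
p(\phi)=a\big(\cos M\phi-\cos(M-2)\phi\big)+b\big((M-2)\sin M\phi-M\sin(M-2)\phi\big).
\]
Up to signs, $(p(\pi/2),p'(\pi/2))$ equals $(2a,\,2M(M-2)b)$ for even $M$ and $(2M-2)(b,a)$ for odd $M$. Hence $a=b=0$, a contradiction. Thus $Q_1=Q_2$, which gives $\sigma Q_1=0$ and so $q=0$ in $\Omega_R$.
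\end{proof}

We can now prove the main result.

\begin{theorem}\label{thmP}
For all $\kappa_1\ne\kappa_2$ we have, uniformly on $S$,
\[
\eta_P(z)=\Big(\frac{\log R_s}{R_s^2}+\frac{\log R_r}{R_r^2}\Big)A_P(z)+O\big(R_s^{-2}+R_r^{-2}\big),
\]
where
\[
A_P(z):=c_*\im\sum_\pm\overline{q_\pm(z)}\;T\big(q_\pm,\im G(\cdot,z)\big).
\]
The function $A_P$ does not vanish identically on any open subset of $S$.
\end{theorem}

\begin{proof}
By \eqref{ind} and \eqref{T}, $\Ind_P(z)=\im T(h_{R_r}(\cdot,z),h_{R_s}(\cdot,z))$. For the real function $h=\im G(\cdot,z)$, Green's theorem gives
\[
\im T(h,h)=\sigma\im\int_{D_R}h\overline{\psi_z}\,\rd y=\im\int_{\R^2}\overline{\psi_z}(\Delta+\kappa^2)\psi_z\,\rd y=\|\psi_z^\infty\|^2 .
\]
The expansion now follows from Lemma \ref{HK} and the boundedness and symmetry of $T$.

Put $v_\pm:=v[q_\pm]$ and $f_\pm:=-\sigma\chi_{D_R}(q_\pm+v_\pm)$. Then $v_\pm=\int G(\cdot,y)f_\pm(y)\rd y$. Put also $\tilde v_\pm:=\int G(\cdot,y)\overline{f_\pm(y)}\rd y$. As in the proof of Lemma \ref{HK}, these four fields are of the form considered in Lemma \ref{key}. Since $T(q_\pm,\im G(\cdot,z))=(v_\pm(z)-\overline{\tilde v_\pm(z)})/2\ri$, we have
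\begin{equation}\label{AP}
-\frac2{c_*}A_P=\re\sum_\pm\big(\overline{q_\pm}\,v_\pm-q_\pm\tilde v_\pm\big).
\end{equation}
Suppose that $A_P$ vanishes on an open set. It is analytic in $\Omega_R$, so it vanishes there. Let $z=t(\cos\theta,\sin\theta)$ with $0<\theta<\pi$ and $t\to\infty$. Replacing $q_\pm$ by $q_\pm^0$ changes \eqref{AP} by $O(t^{-1})$.

If $\kappa_1>\kappa_2$, then $q_\pm^0(z)=e^{\ri\omega_\pm t}$ with $\omega_\pm:=\beta_c\sin\theta\mp\kappa_2\cos\theta$. Hence
\[
\re\sum_\pm\Big(e^{\ri(\kappa_1-\omega_\pm)t}v_\pm^\infty(\theta)-e^{\ri(\kappa_1+\omega_\pm)t}\tilde v_\pm^\infty(\theta)\Big)\to0 .
\]
For all but finitely many $\theta$, the four frequencies are positive and distinct. So $v_\pm^\infty=0$ on $\Sp_+$.

If $\kappa_1<\kappa_2$, the formula for $q_\pm^0$ gives
\[
\re\sum_\pm e^{\pm\ri\kappa_1z_1}\big[(v_\pm-\tilde v_\mp)+\ri\beta_cz_2(v_\pm+\tilde v_\mp)\big]=O(t^{-1}).
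\]
The frequencies $\kappa_1(1\pm\cos\theta)$ are positive and distinct for $\theta\ne\pi/2$. The terms of order $t^{1/2}$ show that $v_\pm+\tilde v_\mp$ has zero far field on $\Sp_+$. By Lemma \ref{key}, it vanishes for $z_2>R$. The bracket then equals $2v_\pm$, and the terms of order $t^{-1/2}$ show again that $v_\pm^\infty=0$ on $\Sp_+$.

In both cases Lemmas \ref{key} and \ref{corner} give $q_\pm=0$ in $\Omega_R$. This is impossible, because $|q_\pm^0|\ge1$ while $q_\pm-q_\pm^0$ tends to zero at infinity.
\end{proof}

\section{The indicator function for a large auxiliary radius}

We now let $\alpha\in\{D,N,P\}$ and write $g_z^R$, $I_\alpha^R$ to show the dependence on $R$. By \cite[Theorems 2.6 and 3.6]{LWY}, $I_\alpha^R$ is also the RTM functional for far-field data. Put
\[
e_z(\hat x):=\frac{e^{\ri\pi/4}}{\sqrt{8\pi\kappa_1}}e^{-\ri\kappa_1\hat x\cdot z},\qquad e_z^\pm:=e_z\chi_{\Sp_\pm},\qquad
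\tilde g_z^R:=e_z^+-\ri\varrho\,e_{-z}^++\tau e_z^- .
\]
Here $\varrho:=\epsilon e^{2\ri\kappa_1R}$ and $\tau:=0$ in the impenetrable cases, with $\epsilon=-1$ for $\alpha=D$ and $\epsilon=1$ for $\alpha=N$. For $\alpha=P$,
\[
\varrho:=\frac{\kappa_1-\kappa_2}{\kappa_1+\kappa_2}e^{2\ri\kappa_1R},\qquad
\tau:=\frac{2\kappa_1}{\kappa_1+\kappa_2}e^{\ri(\kappa_1-\kappa_2)R}.
\]
The term $e_{-z}^+$ is the wave that the semicircle refocuses at $-z$. To justify this, we replace resolvent estimates for the cavity by an average over $R$, using the spectral bound that underlies Kato's smoothing theory \cite{K}.

\begin{lemma}\label{ghost}
For every $\Lambda>0$ and every compact set $E\subset\R^2$,
\[
\lim_{R_0\to\infty}\int_{R_0}^{R_0+\Lambda}\max_{z\in E}\|g_z^R-\tilde g_z^R\|^2\rd R=0 .
\]
\end{lemma}

\begin{proof}
Write $R=R_0+t$, $\lambda=R/R_0$ and $k=\lambda\kappa_1$. Let $G_t$ be the Green's function for the fixed surface $\Gamma_{R_0}$ with wave numbers $\lambda\kappa_j$. By scaling, $g_z^R=\sqrt\lambda\,G_t^\infty(\cdot,z/\lambda)$. Put $\mathcal F_tp:=\int G_t^\infty(\cdot,x)p(x)\rd x$.

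For compactly supported $p\in L^2$, the analogue of \eqref{flux} gives
\[
\lambda\|\mathcal F_tp\|^2=\im\iint G_t(x,y)p(y)\overline{p(x)}\,\rd y\,\rd x .
\]
Apply Stone's formula to the self-adjoint operator $-\kappa_{R_0}^{-2}\Delta$ in $L^2(\kappa_{R_0}^2\rd x)$, with spectral parameter $\lambda^2$. Since $\rd t=R_0\rd\lambda$, we obtain $\int_0^\Lambda\|\mathcal F_tp\|^2\rd t\le CR_0\|p\|_{L^2}^2$, with $C$ independent of $R_0$. For a family $p_t=p_0+\int_0^t\partial_sp_s\rd s$, Minkowski's inequality then gives
\begin{equation}\label{kato}
\int_0^\Lambda\|\mathcal F_tp_t\|^2\rd t\le CR_0\sup_t\big(\|p_t\|_{L^2}^2+\|\partial_tp_t\|_{L^2}^2\big).
\end{equation}
By truncation and Fatou's lemma, this remains true for $p_t\in L^1\cap L^2$ without compact support.

Fix $\delta>0$. Let $\omega\in C^\infty(\Sp)$ satisfy $0\le\omega\le1$ and $\omega(-\hat x)=\omega(\hat x)$, vanish near $(\pm1,0)$, and equal one for $|\hat x_2|\ge\delta$. Define
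\begin{align*}
u_1&:=\sqrt\lambda\,\Phi_k(x,z/\lambda)+e^{-\ri\pi/4}\varrho\sqrt{\frac k{2\pi}}\int_{\Sp_+}e^{\ri kx\cdot d}\omega(d)e_{-z}(d)\rd s(d),\\
u_2&:=r^{-1/2}\omega(\hat x)\times\begin{cases}
e^{\ri kr}(e_z-\ri\varrho e_{-z}),&x_2>0,\\
(e^{\ri kr}+\varrho e^{-\ri kr})e_z,&x_2<0,\ r<R_0,\\
\tau e^{\ri\lambda\kappa_2r}e_z,&x_2<0,\ r>R_0\quad(\alpha=P).\end{cases}
\end{align*}
For $\alpha=N$, we multiply $\varrho$ in these two formulas by $(2\ri\kappa_1R-1)/(2\ri\kappa_1R+1)=1+O(R_0^{-1})$. Then $u_2$ satisfies the boundary or transmission conditions on $\Gamma_{R_0}$ exactly. By stationary phase, for $R_0/4\le r\le R_0/2$,
\begin{equation}\label{match}
u_1-u_2=r^{-1/2}e^{\ri kr}(1-\omega)e_z+O_\delta(r^{-3/2}).
\end{equation}
This expansion may be differentiated in $r$ and $t$, since $\partial_tk=\kappa_1/R_0$.

Let $\chi$ be a fixed smooth function of $r/R_0$ that equals one for $r\le R_0/4$ and zero for $r\ge R_0/2$. Put $u:=\chi u_1+(1-\chi)u_2$. Then $-(\Delta+\lambda^2\kappa_{R_0}^2)u=\sqrt\lambda\,\delta_{z/\lambda}+p_t$, where
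\[
p_t=-[\Delta,\chi](u_1-u_2)+r^{-2}(1-\chi)Lu_2 .
\]
The last term is $O_\delta(r^{-5/2})$, and its $t$-derivative is $O_\delta(r^{-3/2}/R_0)$. Together with \eqref{match}, this gives
\[
\|p_t\|_{L^2}+\|\partial_tp_t\|_{L^2}\le C\delta^{1/2}R_0^{-1/2}+C_\delta R_0^{-3/2}.
\]
The field $u$ is outgoing, with $u^\infty=\omega\tilde g_z^R+O(R_0^{-1})$. Since $p_t\in L^1$ and $G_t^\infty$ is bounded, Green's theorem gives $u^\infty-g_z^R=\mathcal F_tp_t$. Using \eqref{kato} and $\|(1-\omega)\tilde g_z^R\|^2\le C\delta$, we find
\[
\int_{R_0}^{R_0+\Lambda}\|g_z^R-\tilde g_z^R\|^2\rd R\le C\delta+C_\delta R_0^{-2},
\]
locally uniformly in $z$. The $\mathcal H$-valued function $z\mapsto g_z^R-\tilde g_z^R$ solves the Helmholtz equation in $B_R$. Hence its maximum on $E$ is bounded by its $L^2$ norm on a fixed neighbourhood of $E$. Letting $R_0\to\infty$ and then $\delta\to0$ completes the proof.
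\end{proof}

By \eqref{flux} and Lemma \ref{ghost}, $\im G(y,z)$ is asymptotic, in the mean over $R$, to
\[
\frac14J_0(\kappa_1|y-z|)+\frac1{4\pi}\im\Big(\varrho\int_{\Sp_+}e^{\ri\kappa_1\hat x\cdot(y+z)}\rd s(\hat x)\Big).
\]
The second term does not decay as $R$ grows. Its effect on the image is described by the next theorem. We denote by $\mathcal R(\theta)$ the reflection coefficient of $\Gamma_0$. Thus $\mathcal R=\epsilon$ for $\alpha=D,N$, and $\mathcal R=(\beta-\beta')/(\beta+\beta')$ at $\xi=\kappa_1\cos\theta$ for $\alpha=P$, in the notation of Lemma \ref{key}.

\begin{theorem}\label{thmG}
Put $\tilde I_\alpha^R(z):=\frac14\|C_\Gamma\tilde g_z^R-\tilde g_z^R\|^2$. For every $\Gamma$, every $\Lambda>0$ and every compact set $E$,
\begin{equation}\label{limit}
\lim_{R_0\to\infty}\int_{R_0}^{R_0+\Lambda}\max_{z\in E}\big|I_\alpha^R(z)-\tilde I_\alpha^R(z)\big|\rd R=0 .
\end{equation}
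Moreover, the following statements hold, with all limits locally uniform in $z$.
\begin{enumerate}
\item[(i)] For $\alpha=D,N$ and every $\Gamma$, there is a sequence $R_j\to\infty$ along which $I_\alpha^{R_j}$ converges to a function that is invariant under $z\mapsto-z$.
\item[(ii)] For $\alpha=D,N$ and $\Gamma=\Gamma_0$, there are two sequences of radii tending to infinity along which $I_\alpha^R$ converges, respectively, to
\begin{gather}
\tfrac18\big[1+J_0(2\kappa_1|z|)-\epsilon J_0(2\kappa_1z_1)-\epsilon J_0(2\kappa_1z_2)\big],\label{ex1}\\
\frac18-\frac1{8\pi}\int_0^\pi\cos(2\kappa_1z_1\cos\theta)\sin(2\kappa_1z_2\sin\theta)\rd\theta .\label{ex2}
\end{gather}
\item[(iii)] Assume $\kappa_2\ne3\kappa_1$ if $\alpha=P$. For every $\Gamma$,
\[
\lim_{R_0\to\infty}\frac1{R_0}\int_{R_0}^{2R_0}I_\alpha^R(z)\rd R=\frac18-\frac12\re\langle C_\Gamma e_z^+,e_z^+\rangle .
\]
For $\Gamma=\Gamma_0$ this limit equals
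\begin{equation}\label{ex3}
\frac18-\frac1{16\pi}\re\int_0^\pi\mathcal R(\theta)e^{2\ri\kappa_1z_2\sin\theta}\rd\theta .
\end{equation}
If $\alpha=P$ and $\kappa_1>\kappa_2$, then on $\Gamma_0$ the function \eqref{ex3} equals $\frac18$ and has a strictly negative $z_2$-derivative.
\end{enumerate}
\end{theorem}

\begin{proof}
The operator $C_\Gamma$ is an isometry that does not depend on $R$, and $\|\tilde g_z^R\|$ is bounded. So \eqref{limit} follows from \eqref{I} and Lemma \ref{ghost}.

Let $\alpha=D,N$ and $|c|=1$. The equation $-\ri\varrho=c$ has arbitrarily large solutions $R$. Apply \eqref{limit} to intervals of length $1/j$ starting at such solutions, with $E=\overline{B_j}$. This gives $R_j\to\infty$ such that
\[
I_\alpha^{R_j}(z)\to I_c(z):=\tfrac14\|C_\Gamma g-g\|^2,\qquad g:=e_z^++ce_{-z}^+ .
\]
For $c=1$, the function $g$ is unchanged under $z\mapsto-z$. This proves (i).

For the flat surface and $g$ supported in $\Sp_+$, we have
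\begin{equation}\label{C0}
(C_{\Gamma_0}g)(\theta)=\ri\mathcal R(\theta)\overline{g(\pi-\theta)},\qquad0<\theta<\pi .
\end{equation}
Indeed, take a superposition of downward plane waves, together with their reflected and transmitted waves, whose density is smooth and vanishes near the grazing and critical directions. Stationary phase gives $p(\theta)=\ri\mathcal R(\theta)q(\pi-\theta)$ in the notation of Lemma \ref{conj}. Then \eqref{C0} follows by density.

Write $X:=2\kappa_1z_1\cos\theta$ and $Y:=2\kappa_1z_2\sin\theta$. Inserting \eqref{C0} into $I_c=\frac12\|g\|^2-\frac12\re\langle C_{\Gamma_0}g,g\rangle$ gives
\[
I_c(z)=\frac18+\frac1{16\pi}\re\int_0^\pi\Big[2c\,e^{\ri Y}\cos X-\epsilon(1+c^2)e^{\ri Y}-2\epsilon c\cos X\Big]\rd\theta .
\]
The choices $c=1$ and $c=\ri$ yield \eqref{ex1} and \eqref{ex2}.

For (iii), $C_\Gamma\tilde g_z^R-\tilde g_z^R$ is a trigonometric polynomial in $R$. Its frequencies are $0$, $\pm2\kappa_1$ and, for $\alpha=P$, $\pm(\kappa_1-\kappa_2)$, and they are distinct. The mean of its squared norm is therefore
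\[
\|C_\Gamma e_z^+-e_z^+\|^2+2|\varrho|^2\|e_{-z}^+\|^2+2|\tau|^2\|e_z^-\|^2=\tfrac12-2\re\langle C_\Gamma e_z^+,e_z^+\rangle .
\]
Here we used $\|e_z^+\|^2=\frac18$ and $\kappa_1|\varrho|^2+\kappa_2|\tau|^2=\kappa_1$. With \eqref{limit} this gives the limit, and \eqref{C0} gives \eqref{ex3}.

Finally let $\alpha=P$ and $\kappa_1>\kappa_2$. Then $\sigma\mathcal R=\beta^2+\beta'^2-2\beta\beta'$ with $\beta=\kappa_1\sin\theta$. Hence
\[
\sigma\re\int_0^\pi\mathcal R\,\rd\theta=\pi\kappa_2^2-2\int_{-\kappa_2}^{\kappa_2}\sqrt{\kappa_2^2-\xi^2}\,\rd\xi=0 .
\]
The $z_2$-derivative of \eqref{ex3} at $z_2=0$ is $\frac1{8\pi}\int_0^\pi\beta\im\mathcal R\,\rd\theta$. It is negative because $\sigma\im\mathcal R=-2\beta\im\beta'$.
\end{proof}

By (i), along a suitable sequence of radii every feature of the limiting image on $\Gamma$ is repeated on $-\Gamma$. The image \eqref{ex1} of a flat surface has a ridge or valley on the vertical axis that is exactly as strong as the one on the surface. The image \eqref{ex2} is the same for sound-soft and sound-hard surfaces. It equals $\frac18$ on the surface, and its difference from $\frac18$ is odd in $z_2$, so it has neither a peak nor a nadir there.

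In the penetrable case with $\kappa_1>\kappa_2$, the mean image takes on the interface the same value $\frac18$ as at $|z_2|=\infty$, and it is strictly larger just below the interface. Hence $I_P^R$ cannot peak on the interface for all large $R$. By Theorems \ref{thmDN} and \ref{thmP}, these failures persist for $\Ind_\alpha$ when $R_s$ and $R_r$ are large enough.

On the other hand, averaging over $R$ removes the refocused wave. For a flat impenetrable surface, \eqref{ex3} equals $\frac18-\frac\epsilon{16}J_0(2\kappa_1z_2)$. This function attains its maximum for $\alpha=D$, and its minimum for $\alpha=N$, exactly on the surface.

\section{Conclusion}

We have found the exact order and the leading term of the remainder in the resolution theorem of \cite{LWY}, for every Lipschitz locally rough surface and all three boundary conditions. We have also shown that the semicircular auxiliary surface leaves a contribution of order one in the image, so that the asserted peak property fails in general.

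Some questions remain open. Our remainder estimates are not uniform in $R$. The convergence in Theorem \ref{thmG} is proved in the mean over $R$ and not for each $R$, and its penetrable counterexample requires $\kappa_1>\kappa_2$. We have also not proved that the averaged image peaks on a curved surface.

\end{document}
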